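\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\title{The inradius of the stabilizer polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\zero}{|0\rangle\langle 0|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\STAB}{STAB}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
The stabilizer polytope is the convex hull of the stabilizer states of $n$ qubits. We determine its inradius for every $n$ and show that the facets touching the inscribed ball form one orbit under the Clifford group. In particular, every state of dimension $d=2^n$ and purity at most $1/(d-1/2)$ is a mixture of stabilizer states, as conjectured by Liu, Haug, Ye, Liu and Roth.
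\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 1$ and $d=2^n$. An $n$-qubit \textit{Pauli matrix} is a tensor product of $n$ factors, each of which is one of
\[
I=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
Y=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We write $I$ for the identity matrix of any size. The $d^2$ Pauli matrices are an orthogonal basis of the Euclidean space of Hermitian $d\times d$ matrices, whose norm is $\|A\|=(\Tr A^2)^{1/2}$. A \textit{state} is a positive semidefinite matrix $\rho$ of trace one, and $\Tr\rho^2$ is its \textit{purity}. A \textit{stabilizer state} is the projector onto a common eigenvector of $n$ independent commuting Pauli matrices. We denote the set of stabilizer states by $\cS_n$. The \textit{stabilizer polytope} is
\[
\STAB_n=\conv\{\sigma:\sigma\in\cS_n\}.
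\]
It lies in the affine space of Hermitian matrices of trace one, and all balls below are taken in this space.

The stabilizer polytope is a basic object of quantum computation. Stabilizer circuits fed with states from $\STAB_n$ can be simulated classically \cite{AG}, whereas suitable states outside it, called \textit{magic states}, make them universal \cite{BK}. It also belongs to the theory of lattices, since the stabilizer states are the projectors onto the shortest vectors of the Barnes--Wall lattice over $\ZZ[i]$, see Kliuchnikov, Sch\"onnenbeck \cite{KS}. The polytope is invariant under conjugation by the \textit{Clifford group}, which consists of the unitary matrices that permute the Pauli matrices up to sign.

For $n=1$ the polytope is an octahedron. For $n=2$ it has $22320$ facets in $8$ orbits, see Reichardt \cite{R}. Liu, Haug, Ye, Liu, Roth \cite{LHYLR} ask how small the purity of a magic state can be. They construct magic states of purity arbitrarily close to $1/(d-1/2)$ and conjecture that no magic state has purity at most this value \cite[Conjecture~1]{LHYLR}. They verify this for $n\leq2$. Zurel, Davis \cite{ZD} are led to the same conjecture, and they solve the corresponding problem for qudits of odd prime dimension. The best result for qubits is due to Liu, Liu \cite{LL}. They prove that purity at most $1/(d-0.458327\ldots)$ excludes magic, and they leave the exact value as an open problem. For bipartite entanglement the corresponding threshold is $1/(d-1)$, by Gurvits, Barnum \cite{GB}.

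Our first result proves the conjecture.

\begin{theorem}\label{th:inradius}
For every $n\geq1$ the inradius of $\STAB_n$ is $1/\sqrt{d(2d-1)}$. Every state $\rho$ with
\[
\Tr\rho^2\leq\frac{1}{d-1/2}
\]
lies in $\STAB_n$, and the right-hand side cannot be increased.
\end{theorem}

The proof takes place in the polytope
\[
\Lambda_n=\{A=A^*:\Tr A=1,\ \Tr(A\sigma)\geq0\text{ for all }\sigma\in\cS_n\}
\]
of Zurel, Okay, Raussendorf \cite{ZOR}. The polar polytope of $\STAB_n-I/d$ is $-d(\Lambda_n-I/d)$. So every vertex $A$ of $\Lambda_n$ gives a facet of $\STAB_n$, cut out by $\Tr(A\rho)=0$, and every facet arises in this way. The hyperplane of this facet has distance
\begin{equation}\label{eq:distance}
\frac{1}{d\sqrt{\Tr A^2-1/d}}
\end{equation}
from $I/d$. Hence the closest facets come from the vertices of largest norm. We determine all of these. Put $|0\rangle=(1,0)^{\mathsf T}$.

\begin{theorem}\label{th:polar}
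Every $A\in\Lambda_n$ satisfies $\Tr A^2\leq2$. Equality holds if and only if $A$ is conjugate under the Clifford group to
\[
E_n=\tfrac12(I+X+Y+Z)\otimes\zero^{\otimes(n-1)}.
\]
Thus the facets of $\STAB_n$ closest to $I/d$ form a single orbit. Its size is $\frac43d(d-1)\prod_{j=1}^n(2^j+1)$.
\end{theorem}

The previous bound was $\Tr A^2\leq 2.181847$, see \cite{LL}. Our proof also applies to real stabilizer states, where it gives a different constant.

\begin{theorem}\label{th:real}
Let $A$ be a real symmetric matrix of trace one with $\Tr(A\sigma)\geq0$ for all real $\sigma\in\cS_n$. Then $\Tr A^2\leq3/2$. Equality holds if and only if $A$ is conjugate under a real Clifford matrix to $\frac12(I+X+Z)\otimes\zero^{\otimes(n-1)}$. Every real state of purity at most $1/(d-2/3)$ is a mixture of real stabilizer states, and this value cannot be increased.
\end{theorem}

The proof has a parallel in the work of Dutour Sikiri\'c, Sch\"urmann, Vallentin \cite{DSV}. They find the closest facets of the contact polytope of the Leech lattice as the longest vertices of its polar, and they use the symmetry group to reduce the problem recursively to lower dimensions. Their recursion enumerates all orbits of vertices. This is out of reach here, because the number of orbits is doubly exponential in $n$ \cite{LL}. We use only one orbit of faces of $\STAB_n$, each a copy of $\STAB_{n-1}$, and we average over it. An induction on $n$ for the largest norm in $\Lambda_n$, combined with a bound for $\Tr A^3$, is also the method of \cite{LL}. The new ingredients are an identity of degree four and a matching inequality for a single Pauli matrix. Together they make the induction exact. No computer calculation is involved.

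Section~\ref{sec:compressions} sets up the recursion and states a rigidity result, Proposition~\ref{pr:rigid}. Section~\ref{sec:vertices} derives the three theorems from it. The averaging argument which proves the proposition is given in Section~\ref{sec:techniques}.

\section{Compressions}
\label{sec:compressions}

We treat the complex and the real case together, and we begin by fixing a common notation.

In the \textit{complex case} we put $c=2$, and $\cP$ is the set of all $n$-qubit Pauli matrices. In the \textit{real case} we put $c=3/2$, and $\cP$ is the set of real Pauli matrices, that is, of those with an even number of factors $Y$. They are an orthogonal basis of the real symmetric matrices. In the real case all Hermitian matrices and Clifford matrices are understood to be real, $\cS_n$ is the set of real stabilizer states, $\STAB_n$ and $\Lambda_n$ are defined accordingly, and $E_n$ is the matrix of Theorem~\ref{th:real}. In both cases $\Tr E_n^2=c$. We also put $\cS_0=\Lambda_0=\{1\}$.

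We use two standard facts of the stabilizer formalism, see Gottesman \cite{G}.
\begin{enumerate}
\item[(a)] Conjugation by a Clifford matrix permutes $\cS_n$. For $P\in\cP\setminus\{I\}$ and either sign there is a Clifford matrix $U$ with $U(\pm P)U^*=I\otimes Z$.
\item[(b)] If $\sigma\in\cS_{n-1}$, then $\sigma\otimes\zero\in\cS_n$. If $\sigma\in\cS_n$, then the matrix $(I\otimes\langle0|)\,\sigma\,(I\otimes|0\rangle)$ is a nonnegative multiple of an element of $\cS_{n-1}$.
\end{enumerate}
In the real case $U$ can indeed be chosen real. The controlled-not gate turns $Y\otimes Y$ into $-X\otimes Z$, the Hadamard gate turns $X$ into $Z$, and the controlled-not gate turns $Z\otimes Z$ into $I\otimes Z$. A permutation of the qubits and a conjugation by $X$ then adjust the position and the sign.

The matrix $(I+I\otimes Z)/d$ is an average of diagonal stabilizer states. By (a), all matrices $(I\pm P)/d$ with $P\in\cP\setminus\{I\}$ therefore lie in $\STAB_n$. So $I/d$ is an interior point of $\STAB_n$. It also follows that
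\begin{equation}\label{eq:box}
|\Tr(BP)|\leq\Tr B\qquad(P\in\cP)
\end{equation}
for every Hermitian $B$ with $\Tr(B\sigma)\geq0$ for all $\sigma\in\cS_n$. Such a matrix $B$ is either zero or a positive multiple of an element of $\Lambda_n$.

A \textit{Pauli projector} is a matrix $\Pi=(I\pm P)/2$ with $P\in\cP$. We call $\Pi A\Pi$ a \textit{compression} of $A$. For $P\neq I$ the equation $\Tr(\Pi\rho)=1$ defines a face of $\STAB_n$ which is a copy of $\STAB_{n-1}$. The next lemma is the polar form of this remark.

\begin{lemma}\label{le:compress}
Let $A\in\Lambda_n$ and let $\Pi\neq0,I$ be a Pauli projector. Then there are a Clifford matrix $U$ and $B\in\Lambda_{n-1}$ with
\[
U\,\Pi A\Pi\,U^*=\Tr(\Pi A)\,B\otimes\zero .
\]
Moreover $\Tr(\Pi A)\geq0$.
\end{lemma}

\begin{proof}
By (a) we may assume $\Pi=I\otimes\zero$. Then $\Pi A\Pi=B'\otimes\zero$ with $\Tr B'=\Tr(\Pi A)$. By (b) we have $\Tr(B'\sigma)=\Tr\bigl(A(\sigma\otimes\zero)\bigr)\geq0$ for all $\sigma\in\cS_{n-1}$. So $B'$ is a nonnegative multiple of an element of $\Lambda_{n-1}$.
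\end{proof}

Thus a bound for the norm on $\Lambda_{n-1}$ gives bounds for the compressions of the elements of $\Lambda_n$. On the sphere $\Tr A^2=c$ these bounds leave only finitely many matrices.

\begin{proposition}\label{pr:rigid}
Let $n\geq1$, and let $A$ be a Hermitian $d\times d$ matrix with $\Tr A=1$ and $\Tr A^2=c$. Suppose that
\begin{equation}\label{eq:hyp}
\|\Pi A\Pi\|\leq\sqrt c\,\Tr(\Pi A)\qquad\text{for every Pauli projector }\Pi.
\end{equation}
Then $\Tr(AP)\in\{-1,0,1\}$ for all $P\in\cP$. Moreover, exactly $d/2$ Pauli projectors $\Pi$ satisfy $\Pi A\Pi=A$.
\end{proposition}

\section{Vertices of largest norm}
\label{sec:vertices}

In this section we assume Proposition~\ref{pr:rigid} and prove Theorems~\ref{th:inradius}, \ref{th:polar} and~\ref{th:real}.

\subsection{The triangle vertices}

The conjugates of $E_n$ are well known. In the complex case they are the witnesses of the Triangle Criterion of \cite{LHYLR}, see also \cite{ZOR,ZD}. We have $E_1\in\Lambda_1$, because the one-qubit stabilizer states are the matrices $(I\pm P)/2$ with $P\in\cP\setminus\{I\}$. Then (b) gives $E_n\in\Lambda_n$ for all $n$.

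We count the conjugates in the complex case. For $n=1$ they are the eight matrices $\frac12(I\pm X\pm Y\pm Z)$, since the Clifford group acts on these as the rotation group of a cube. In general the range of a conjugate of $E_n$ is a two-dimensional stabilizer code. The Clifford group is transitive on these codes, and each code carries eight conjugates. Each code contains $6$ stabilizer states. Each stabilizer state lies in $d-1$ codes, one for every subgroup of index two of its stabilizer group. Since $|\cS_n|=d\prod_{j=1}^n(2^j+1)$, see \cite{AG}, the orbit has $\frac86(d-1)|\cS_n|$ elements, as stated in Theorem~\ref{th:polar}.

\subsection{The remaining vertices}

We show by induction on $n$ that $\Tr A^2\leq c$ for all $A\in\Lambda_n$. This is clear for $n=0$. Let $n\geq1$. By Lemma~\ref{le:compress} and the induction hypothesis, every $A\in\Lambda_n$ with $\Tr A^2=c$ satisfies \eqref{eq:hyp} for $\Pi\neq0,I$. For $\Pi=0$ and $\Pi=I$ the inequality is trivial. So Proposition~\ref{pr:rigid} applies to every such $A$.

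Suppose that $A'\in\Lambda_n$ has $\Tr A'^2>c$. Since $\Tr(I/d)^2<c$, there is $\theta\in(0,1)$ such that the matrix $A=\theta A'+(1-\theta)I/d\in\Lambda_n$ has $\Tr A^2=c$. By \eqref{eq:box} we have $|\Tr(AP)|\leq\theta<1$ for $P\in\cP\setminus\{I\}$. By Proposition~\ref{pr:rigid} all these traces vanish. Hence $A=I/d$, a contradiction.

Next let $A\in\Lambda_n$ with $\Tr A^2=c$. We show by induction that $A$ is conjugate to $E_n$. If $n=1$, then $\sum_{P\in\cP}\Tr(AP)^2=2c=|\cP|$, so $\Tr(AP)=\pm1$ for all $P\in\cP$. All matrices of trace one with this property are conjugate to $E_1$. If $n\geq2$, then $d/2\geq2$, and Proposition~\ref{pr:rigid} gives a Pauli projector $\Pi\neq0,I$ with $\Pi A\Pi=A$. By Lemma~\ref{le:compress}, $A$ is conjugate to $B\otimes\zero$ with $B\in\Lambda_{n-1}$ and $\Tr B^2=c$. By induction $B$ is conjugate to $E_{n-1}$, so $A$ is conjugate to $E_n$.

Points of largest norm in a polytope are vertices. This completes the proof of Theorem~\ref{th:polar} and of the first part of Theorem~\ref{th:real}.

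\subsection{The inscribed ball}

By \eqref{eq:distance}, the largest ball in $\STAB_n$ with center $I/d$ has radius
\[
r=\frac1{\sqrt{d(cd-1)}}.
\]
No other center does better. Indeed, conjugation by any of the $d^2$ Pauli matrices preserves $\STAB_n$, and the average of the conjugates of any point is $I/d$. So by convexity every ball in $\STAB_n$ can be moved to the center $I/d$. A state $\rho$ has $\|\rho-I/d\|^2=\Tr\rho^2-1/d$. It therefore lies in the ball of radius $r$ exactly when
\[
\Tr\rho^2\leq\frac1d+r^2=\frac1{d-1/c}.
\]

For sharpness we follow \cite{LHYLR}. The matrix $\rho_0=(cI-E_n)/(cd-1)$ has trace one and purity $1/(d-1/c)$, and $\Tr(E_n\rho_0)=0$. It is positive definite, because $\|E_n\|=\sqrt c<c$. So there are states $\rho$ arbitrarily close to $\rho_0$ with $\Tr(E_n\rho)<0$, and these are not in $\STAB_n$. This completes the proofs of Theorems~\ref{th:inradius} and~\ref{th:real}.

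\section{Averaging techniques}
\label{sec:techniques}

It remains to prove Proposition~\ref{pr:rigid}. Let $A$ satisfy its hypotheses, and put $\tau_k=\Tr A^k$. We attach two numbers $g\geq0$ and $h$ to each $P\in\cP$. Their sums over $\cP$ depend only on $\tau_3$ and $\tau_4$. We then bound $h/g$ from above for each $P$, and we bound the quotient of the sums from below. The two bounds are incompatible unless all $g$ vanish.

For a function $F$ on $\cP$ we write
\[
\avg F=\frac1d\sum_{P\in\cP}F(P).
\]
The normalization is chosen so that
\begin{equation}\label{eq:parseval}
\avg{\Tr(BP)\Tr(CP)}=\Tr(BC)
\end{equation}
for Hermitian $B$ and $C$, which are real in the real case. We also need the polynomials
\[
\varphi(x)=\frac{3cx-x^3}{2},\qquad\psi(x)=c^2-\frac{(c-x^2)^2}{2}.
\]
They satisfy $\psi'(x)=\frac43x\varphi'(x)$, and $\varphi$ is strictly increasing on $[0,\sqrt c\,]$ with $\varphi(\sqrt c)=c^{3/2}$. We put
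\[
e=\tau_3-\varphi(1),\qquad f=\tau_4-\psi(1).
\]
Table~1 defines two further constants $\lambda$ and $\kappa$. Its last two columns are computed in the proof of Lemma~\ref{le:sums}.

\begin{center}
\medskip
\begin{tabular}{c|c|c|c|c|c|c|c}
case & $c$ & $\lambda$ & $\kappa$ & $\varphi(1)$ & $\psi(1)$ & $\avg t$ & $\avg u$\\
\hline
complex & $2$ & $4$ & $3$ & $5/2$ & $7/2$ & $1$ & $3$\\
real & $3/2$ & $5/2$ & $1$ & $7/4$ & $17/8$ & $5/4$ & $1$
\end{tabular}

\medskip
\textsc{Table 1. Constants}
\medskip
\end{center}

\subsection{Defects}

For $P\in\cP$ let $\Pi_\pm=(I\pm P)/2$ and define
\begin{gather*}
a=\Tr(AP),\qquad s=\Tr(A^2P),\qquad t=\Tr(APAP),\\
p=\frac{1+a}2,\qquad q=\frac{1-a}2,\qquad
\mu=\|\Pi_+A\Pi_+\|,\qquad\nu=\|\Pi_-A\Pi_-\|.
\end{gather*}
All of these are functions of $P$, and we write $a_P$, $t_P$ when we need to show the argument. Hypothesis \eqref{eq:hyp} says that $\mu\leq\sqrt c\,p$ and $\nu\leq\sqrt c\,q$. Hence $p,q\geq0$, and the \textit{defects}
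\[
\delta=cp^2-\mu^2,\qquad\varepsilon=cq^2-\nu^2
\]
are nonnegative. From $\mu^2=(c+2s+t)/4$ and $\nu^2=(c-2s+t)/4$ we get
\[
u:=2(\delta+\varepsilon)=ca^2-t,\qquad
y:=\delta-\varepsilon=ca-s=\Tr\bigl((cA-A^2)P\bigr).
\]
Now we define
\begin{align*}
g&=2(q\delta+p\varepsilon)=\tfrac12u-ay,\\
h&=\lambda(1-a^2)u+u^2-4y^2-\kappa a^2(1-a^2).
\end{align*}
Note that $g\geq0$.

\begin{lemma}\label{le:sums}
We have $\avg g=e$ and $\avg h=8ce-4f$. Moreover,
\begin{equation}\label{eq:ysquare}
\avg{y^2}=\tfrac12(c-1)\avg u-2ce+f.
\end{equation}
\end{lemma}

\begin{proof}
For Pauli matrices $P,Q$ define $\chi(P,Q)=\pm1$ by $PQ=\chi(P,Q)QP$. Expanding $A=\frac1d\sum_Qa_QQ$ gives
\begin{equation}\label{eq:macwilliams}
t_P=\frac1d\sum_Q\chi(P,Q)\,a_Q^2 .
\end{equation}
This is the identity behind the quantum MacWilliams theorem of Shor, Laflamme \cite{SL}. For the moment we let $P$ run over all $d^2$ Pauli matrices, in both cases. The functions $\chi(\cdot,Q)$ are orthogonal and $\chi(\cdot,I)=1$, so
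\begin{equation}\label{eq:allsums}
\sum_Pt_P=d,\qquad\sum_Pt_P^2=\sum_Pa_P^4.
\end{equation}
In the complex case this says that $\avg t=1$ and $\avg{t^2-a^4}=0$.

In the real case define $\eta(P)=\pm1$ by $P^{\mathsf T}=\eta(P)P$. Then $\cP=\{P:\eta(P)=1\}$, and $a$ vanishes outside $\cP$. We have $\sum_P\eta(P)\chi(P,R)=d\,\eta(R)$ for every Pauli matrix $R$, as one checks for $n=1$ and extends by taking tensor products. For $Q,Q'\in\cP$ let $R$ be the Pauli matrix proportional to $QQ'$. Then $\chi(P,Q)\chi(P,Q')=\chi(P,R)$ and $\eta(R)=\chi(Q,Q')$. So \eqref{eq:macwilliams} gives
\[
\sum_P\eta(P)t_P=\sum_Qa_Q^2=cd,\qquad
\sum_P\eta(P)t_P^2=\frac1d\sum_{Q,Q'}\chi(Q,Q')a_Q^2a_{Q'}^2=\sum_Qa_Q^2t_Q.
\]
Adding these equations to \eqref{eq:allsums} we obtain $\avg t=(1+c)/2=5/4$ and $\avg{2t^2-a^2t-a^4}=0$.

Substituting $u=ca^2-t$ shows that $u^2-\lambda a^2u+\kappa a^4$ equals $t^2-a^4$ in the complex case and $\frac12(2t^2-a^2t-a^4)$ in the real case. So in both cases
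\begin{equation}\label{eq:quartic}
\avg{u^2-\lambda a^2u+\kappa a^4}=0.
\end{equation}

By \eqref{eq:parseval} we have
\[
\avg{a^2}=c,\qquad\avg{ay}=c^2-\tau_3,\qquad\avg{y^2}=c^3-2c\tau_3+\tau_4.
\]
Thus $\avg u=c^2-\avg t$ has the value given in Table~1. From the table we read off
\[
c^2-\tfrac12\avg u=\varphi(1),\qquad
c^3-2c\varphi(1)+\psi(1)=\tfrac12(c-1)\avg u=\tfrac14\bigl(\lambda\avg u-\kappa c\bigr),
\]
where the second expression is $3/2$ in the complex case and $1/4$ in the real case. This gives $\avg g=e$ and \eqref{eq:ysquare}. Finally,
\[
h=(u^2-\lambda a^2u+\kappa a^4)+\lambda u-\kappa a^2-4y^2,
\]
so \eqref{eq:quartic} and \eqref{eq:ysquare} yield $\avg h=\lambda\avg u-\kappa c-4\avg{y^2}=8ce-4f$.
\end{proof}

\subsection{Eigenvalues}

Since $g\geq0$, Lemma~\ref{le:sums} shows that $\tau_3\geq\varphi(1)$. Also $\tau_3\leq c^{3/2}$. So there is a unique number $x$ with
\[
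1\leq x\leq\sqrt c,\qquad\tau_3=\varphi(x).
\]
We have $e=0$ if and only if $x=1$.

\begin{lemma}\label{le:spectrum}
We have $f\leq\frac43xe$, and $\mu+\nu\geq x$ for every $P\in\cP$.
\end{lemma}

\begin{proof}
Choose $\alpha\geq\beta\geq0$ with $\alpha-\beta=x$ and $\alpha^2+\beta^2=c$. Then $\alpha\beta=(c-x^2)/2$ and $\alpha^3-\beta^3=\varphi(x)=\tau_3$. If $\theta$ is an eigenvalue of $A$, then the squares of the other eigenvalues add up to $c-\theta^2$, so
\[
|\tau_3-\theta^3|\leq(c-\theta^2)^{3/2}.
\]
Now $\theta>\alpha$ would give $\tau_3>\alpha^3-\beta^3$, and $\theta<-\beta$ would give $\tau_3<\alpha^3-\beta^3$. Hence all eigenvalues lie in $[-\beta,\alpha]$, and $\Tr\bigl(A^2(\alpha I-A)(A+\beta I)\bigr)\geq0$. This means that
\[
\tau_4\leq x\varphi(x)+\tfrac12c(c-x^2)=\psi(x).
\]
Therefore
\[
f\leq\psi(x)-\psi(1)=\int_1^x\tfrac43z\,\varphi'(z)\,dz\leq\tfrac43xe.
\]

For the second claim write $A=\left(\begin{smallmatrix}A_+&C\\C^*&A_-\end{smallmatrix}\right)$ with respect to the eigenspaces of $P$. The eigenvalues of $A_+$ and $A_-$ have absolute value at most $\mu$ and $\nu$, respectively, and $2\Tr(CC^*)=c-\mu^2-\nu^2$. So
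\begin{align*}
\tau_3&=\Tr A_+^3+\Tr A_-^3+3\Tr(A_+CC^*)+3\Tr(A_-C^*C)\\
&\leq\mu^3+\nu^3+\tfrac32(\mu+\nu)(c-\mu^2-\nu^2)=\varphi(\mu+\nu).
\end{align*}
Since $\varphi$ is strictly increasing on $[0,x]$, this excludes $\mu+\nu<x$.
\end{proof}

\subsection{A single Pauli matrix}

The next inequality is the upper bound for $h/g$.

\begin{lemma}\label{le:point}
For every $P\in\cP$ we have
\[
h\leq\Bigl(2\lambda+\frac{\lambda^2}{2\kappa}(c-x^2)\Bigr)g.
\]
If $g=0$, then $h=-\kappa a^2(1-a^2)$.
\end{lemma}

\begin{proof}
We use $1-a^2=4pq$ and $u^2-4y^2=16\delta\varepsilon$. If $q=0$, then $\nu=0$ and $\varepsilon=0$. So $g=h=0$, and both claims hold. The same is true if $p=0$.

Let $p,q>0$, and put
\[
w=\frac\delta p+\frac\varepsilon q,\qquad v=\frac\delta p-\frac\varepsilon q.
\]
Then $|v|\leq w$, and
\[
g=2pqw,\qquad u=w+av,\qquad16\delta\varepsilon=4pq(w^2-v^2).
\]
Hence
\begin{equation}\label{eq:h}
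h=4pq\bigl(\lambda w+w^2-v^2+\lambda av-\kappa a^2\bigr).
\end{equation}
We have $\lambda av-\kappa a^2\leq\lambda^2v^2/(4\kappa)$. Since $\lambda^2\geq4\kappa$ and $v^2\leq w^2$, it follows that
\[
h\leq4pq\Bigl(\lambda w+\frac{\lambda^2}{4\kappa}w^2\Bigr)=\Bigl(2\lambda+\frac{\lambda^2}{2\kappa}w\Bigr)g.
\]
As $p+q=1$, the Cauchy--Schwarz inequality and Lemma~\ref{le:spectrum} give
\[
w=c-\frac{\mu^2}p-\frac{\nu^2}q\leq c-(\mu+\nu)^2\leq c-x^2.
\]
This proves the first claim. If $g=0$, then $w=v=0$, and the second claim follows from \eqref{eq:h}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:rigid}}

Lemmas~\ref{le:sums}, \ref{le:spectrum} and~\ref{le:point} together give
\[
\Bigl(8c-\frac{16}3x\Bigr)e\;\leq\;\avg h\;\leq\;\Bigl(2\lambda+\frac{\lambda^2}{2\kappa}(c-x^2)\Bigr)e.
\]
The coefficient of $e$ on the left minus the one on the right equals
\begin{align*}
&\tfrac83(x-1)^2&&\text{in the complex case,}\\
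&\tfrac5{48}+\tfrac{11}{12}(x-1)+\tfrac{25}8(x-1)^2&&\text{in the real case.}
\end{align*}
If $e>0$, then $x>1$ and this difference is positive, a contradiction. So $e=0$ and $x=1$.

Since $g\geq0$ and $\avg g=e=0$, we have $g=0$ for all $P\in\cP$. By Lemma~\ref{le:point} we get $h=-\kappa a^2(1-a^2)\leq0$ for all $P\in\cP$. On the other hand $\avg h=-4f\geq0$, by Lemmas~\ref{le:sums} and~\ref{le:spectrum}. Hence $f=0$, and $a\in\{-1,0,1\}$ for all $P\in\cP$. This is the first assertion.

For the second assertion put $m=\delta+\varepsilon=u/2$. If $a=0$, then $g=0$ forces $m=0$. If $a=1$, then $\nu=\varepsilon=0$ and $m=c-\mu^2$, where $\mu\geq1$ by Lemma~\ref{le:spectrum}. The case $a=-1$ is symmetric. So for every $P\in\cP$ we have
\[
m=|y|,\qquad0\leq m\leq c-1.
\]
By \eqref{eq:ysquare} we have $\avg{m^2}=(c-1)\avg m$. Therefore $m$ takes only the values $0$ and $c-1$. The value $c-1$ is taken
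\[
\frac{d\,\avg u}{2(c-1)}=\Bigl(c-\frac12\Bigr)d
\]
times, and only where $a=\pm1$. Since $\avg{a^2}=c$, there are exactly $cd$ matrices $P\in\cP$ with $a=\pm1$. So exactly $d/2$ of them have $m=0$.

Finally, a Pauli projector $\Pi=(I\pm P)/2$ satisfies $\Pi A\Pi=A$ if and only if $\Tr(\Pi A)=1$ and $\|\Pi A\Pi\|^2=c$. This holds if and only if $a=\pm1$, with the same sign, and $m=0$. So there are exactly $d/2$ such projectors. \qed

\end{document}
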